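\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Exceptional directions for $\Z^2$-actions]{Exceptional directions in the directional ergodic theorem for $\Z^2$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ergodic theorems; Exceptional directions; Hausdorff measure}

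\begin{abstract}
Liu, Liu and Yu proved that, for a measure preserving $\Z^2$-action, the averages over a fixed strip of irrational slope converge almost everywhere. We show that for $f\in L^p$ and almost every point, the averages converge for all strips and all slopes at once, apart from a set of slopes of Hausdorff dimension at most $\max\{2-p,0\}$. More precisely, for every $1\le p\le\infty$ we give a necessary and sufficient condition on a gauge function for the exceptional slopes always to form a null set. The condition is necessary in every free system, and for $p\ge2$ it is necessary already for indicator functions. For a prescribed slope, we also prove that the zero-width limit exists almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem describes the averages of an integrable function along almost every orbit of one transformation. An orbit of a $\Z^2$-action is a plane, and one can leave a point of it in a continuum of directions. In this paper we determine how many of these directions can be bad for a typical point.

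Directional dynamics began with Milnor's work on entropy \cite{Mil}. Robinson, Rosenblatt and \c{S}ahin \cite{RRS} introduced directional ergodicity and weak mixing, and showed that an ergodic $\Z^2$-action is ergodic in all but countably many directions; see also \cite{RS}. Lecluse \cite{Lec} studied pointwise convergence along sequences of tilted rectangles both of whose sides grow. Strips of fixed width were treated recently by Liu, Liu and Yu \cite{LLY}.

Let $(X,\mathcal B_X,\mu,T)$ be a $\Z^2$-measure preserving system ($\Z^2$-MPS). For $\beta\in\R$, $M\in\N$ and a bounded interval $J$ of positive length, put
\[
\Lambda_M^\beta(J)=\{(m,n)\in\Z^2:0\le m<M,\ n-m\beta\in J\},
\]
and write $\E(f,\Lambda)=\frac1{\#\Lambda}\sum_{v\in\Lambda}f\circ T^v$. The main theorem of \cite{LLY} says that for each irrational $\beta$, each $J$ and each $f\in L^1(\mu)$, the averages $\E(f,\Lambda_M^\beta(J))$ converge almost everywhere and in $L^1(\mu)$. The null set depends on $\beta$ and $J$.

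We choose the point first. Let $\bar f$ be the conditional expectation of $f$ on the $T$-invariant sets, and define
\begin{align*}
E_f(x)&=\{\beta\notin\mathbb Q:\E(f,\Lambda_M^\beta(J))(x)\not\to\bar f(x)\text{ for some }J\},\\
D_f(x)&=\{\beta\notin\mathbb Q:\E(f,\Lambda_M^\beta([-\tfrac12,\tfrac12]))(x)\text{ has no finite limit}\}\subseteq E_f(x).
\end{align*}
From \cite{LLY} and Fubini's theorem one gets that $D_f(x)$ is Lebesgue null for almost every $x$. We know of no finer earlier bound.

A \textbf{gauge} is a nondecreasing function $h\colon(0,\infty)\to(0,\infty)$ such that $h(0^+)=0$ and $h(r)/r$ is nonincreasing. We write $\HH^h$ for its Hausdorff measure, $h_j=h(2^{-j})$, and
\[
W_p(h)=
\begin{cases}
\sup_{j\ge0}2^jh_j,&p=1,\\[1mm]
\sum_{j\ge0}\bigl(2^{(2-p)j}h_j\bigr)^{1/(p-1)},&1<p<2,\\[1mm]
\sum_{j\ge0}h_j,&2\le p\le\infty.
\end{cases}
\]
Our main result is the following exact test.

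\begin{thm}\label{main1}
Let $1\le p\le\infty$ and let $h$ be a gauge.
\begin{itemize}
\item[(1)] If $W_p(h)<\infty$, then for every $\Z^2$-MPS and every $f\in L^p(\mu)$,
\[
\HH^h(E_f(x))=0\quad\text{for $\mu$-a.e. }x.
\]
\item[(2)] If $W_p(h)=\infty$, then on every free $\Z^2$-MPS there is $f\in L^p(\mu)$ with
\[
\HH^h(D_f(x))=\infty\quad\text{for $\mu$-a.e. }x.
\]
If $p\ge2$, then $f$ can be taken to be an indicator function.
\end{itemize}
\end{thm}

Applying this to gauges that equal $r^s$, $r\log\frac1r$ or $(\log\frac1r)^{-a}$ near $0$, we obtain the next statement.

\begin{cor}
If $f\in L^p(\mu)$, then $\dim_HE_f(x)\le\max\{2-p,0\}$ for a.e.\ $x$, and on every free system this bound is attained. For $p\ge2$, the set $E_f(x)$ is a.e.\ null for the gauge $(\log\frac1r)^{-a}$ when $a>1$. For $a=1$ it can have infinite measure, even when $f$ is an indicator function.
\end{cor}

In particular, the countability theorem of \cite{RRS} has no pointwise analogue.

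A prescribed slope may lie in $E_f(x)$ for all $x$, because the limit can depend on the strip. In that setting, let $f_b^*$ be the limit for $J=[-b/2,b/2]$. By \cite[Theorem 1.2]{LLY}, there is a $\sigma$-algebra $\mathcal F_\beta$ such that $f_b^*\to\E_\mu(f\mid\mathcal F_\beta)$ in $L^1(\mu)$ as $b\to0^+$. Our second result strengthens both theorems of \cite{LLY} for a prescribed slope.

\begin{thm}\label{main2}
Let $\beta\notin\mathbb Q$ and $f\in L^1(\mu)$. For $\mu$-a.e.\ $x$ there is $\rho_x\in L^1_{\rm loc}(\R)$ such that
\[
\lim_{M\to\infty}\E(f,\Lambda_M^\beta(J))(x)=\frac1{|J|}\int_J\rho_x(u)\,du\quad\text{for all $J$ simultaneously}.
\]
With this choice of representatives, $f_b^*\to\E_\mu(f\mid\mathcal F_\beta)$ almost everywhere as $b\to0^+$.
\end{thm}

Theorem \ref{main1}(1) rests on a maximal inequality for the Hausdorff content of the set of bad slopes (Theorem \ref{max}). For $1<p<2$ we use the $L^2$ smoothing that comes from integrating over directions, in the spirit of \cite{CDR}. For $p=2$ we start from Str\"omberg's covering argument \cite{Str}. The additional ingredient is a bound on how far the one-sided maximal function is from being additive (Lemma \ref{defect}); it lets us sum over all angular scales without loss. The directional maximal inequalities of \cite{Cor,Str,Katz,OR} control the supremum over a set of directions fixed in advance, whereas we measure a set of directions that depends on the point. See \cite{DP} for a recent survey.

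The closest geometric results concern Nikod\'ym sets. Davies \cite{Dav} found a set of full measure each of whose points is accessible by uncountably many lines. D\k{a}browski, Goering and Orponen \cite{DGO} showed that accessibility by an $s$-dimensional family of lines forces dimension at most $2-s$. The condition $\sum h_j<\infty$ also corresponds to the sharp condition of Peres and Solomyak \cite{PS} for projections to have positive length. Our examples combine a Cantor set with Keich's Perron tree \cite{Kei} when $p\ge2$, and with an exceptional family of lines in the sense of Fuglede \cite{Fug} when $p<2$.

For $1<p\le2$, finiteness of $W_p(h)$ is the classical condition under which planar sets of zero $p$-capacity are $\HH^h$-null \cite[Chapter 5]{AH}. We do not know whether $E_f(x)$ itself has zero $p$-capacity.

\medskip
\noindent\textbf{The paper is organized as follows.} Section \ref{pre} collects preliminary facts. Section \ref{sec:max} proves the maximal inequality, and Section \ref{sec:conv} deduces Theorem \ref{main1}(1). Section \ref{sec:ex} constructs the examples for Theorem \ref{main1}(2). Section \ref{sec:fixed} proves Theorem \ref{main2}.

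\section{Preliminaries}\label{pre}

Functions on $X$ are real valued, and $e(t)=e^{2\pi it}$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Measure preserving systems}
Throughout, $(X,\mathcal B_X,\mu)$ is a Lebesgue probability space. We discard invariant null sets without comment. The system is \textbf{free} if $\mu\{x:T^vx=x\}=0$ for all $v\ne0$. Rokhlin's lemma \cite{KW} says that in a free system, for all $n\in\N$ and $\eps>0$, there is a set $Y$ whose images $T^vY$, $v\in[0,n)^2\cap\Z^2$, are disjoint and have total measure greater than $1-\eps$.

Tempelman's maximal inequality \cite[Chapter 6]{Kre} says that if $0\in F_1\subseteq F_2\subseteq\cdots$ are finite subsets of $\Z^2$ with $\#(F_k-F_k)\le C_0\#F_k$, then $\sup_k\E(|f|,F_k)$ is of weak type $(1,1)$ with constant $C_0$. For $L\ge1$, the set $P=\Lambda_N^\beta([-L,L])$ satisfies $NL\le\#P\le3NL$ and $\#(P-P)\le10NL$. So for all nondecreasing sequences $N_k,L_k\ge1$ and every $\beta$,
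\begin{equation}\label{temp}
\mu\Bigl\{\sup_k\E\bigl(|f|,\Lambda_{N_k}^\beta([-L_k,L_k])\bigr)>\lambda\Bigr\}\le10\norm f_1/\lambda .
\end{equation}
The maximal function $f^\square$ over centered squares is also of weak type $(1,1)$, and hence bounded on $L^p(\mu)$ for $p>1$.

To handle all strips together, we attach to $x$ and $\beta$ the measures on $\R$
\[
\omega_M^f=\frac1M\sum_{0\le m<M}\sum_{n\in\Z}f(T^{(m,n)}x)\,\delta_{n-m\beta}.
\]
For irrational $\beta$, Weyl's theorem says that $\omega_M^1$ converges vaguely to Lebesgue measure. Since $\E(f,\Lambda_M^\beta(J))(x)=\omega_M^f(J)/\omega_M^1(J)$, for $f\ge0$ we have
\begin{equation}\label{vague}
\omega_M^f\to\rho(u)\,du\ \text{ vaguely}\quad\Longrightarrow\quad\E(f,\Lambda_M^\beta(J))(x)\to\frac1{|J|}\int_J\rho\ \text{ for all }J.
\end{equation}

\subsection{Hausdorff content}
A \textbf{dyadic interval} is an interval $[l2^{-j},(l+1)2^{-j})\subseteq[0,1)$. For $A\subseteq[0,1)$, let $H(A)$ be the infimum of the \textbf{cost} $\sum_ih(|I_i|)$ over all covers of $A$ by dyadic intervals $I_i$. We may always take the $I_i$ disjoint.

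Note that $h_{j+1}\le h_j\le2h_{j+1}$. If $W_p(h)<\infty$, then $\sum h_j<\infty$. If $W_p(h)=\infty$, then the nondecreasing sequence $2^jh_j$ tends to infinity.

\begin{lem}\label{content}
Let $h$ be a gauge.
\begin{itemize}
\item[(1)] We have $H(I)=h(|I|)$ for dyadic $I$, and $H(J\cap[0,1))\le4h(|J|)$ for every interval $J$. Moreover, $H(A)=0$ if and only if $\HH^h(A)=0$.
\item[(2)] If $U_1\subseteq U_2\subseteq\cdots$ are finite unions of dyadic intervals, then $H(\bigcup_kU_k)=\lim_kH(U_k)$.
\item[(3)] Let $\mathcal D$ be the family obtained from a half-open interval by repeated bisection, and let $d_Q\ge0$ for $Q\in\mathcal D$. Then for $t>0$,
\[
H\Bigl\{\beta\in[0,1):\sum_{Q\ni\beta}d_Q\ge t\Bigr\}\le\frac4t\sum_{Q\in\mathcal D}h(|Q|)\,d_Q .
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) The first claim holds because $h(r)/r$ is nonincreasing. For the second, two dyadic intervals of length at most $2|J|$ cover $J\cap[0,1)$. The third follows, since a cover of small cost consists of short intervals.

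(2) Choose covers $\mathcal C_k$ of $U_k$ with cost at most $H(U_k)+1/k$. By (1), we may assume that every dyadic interval in $U_k$ lies in one member of $\mathcal C_k$. Pass to a subsequence along which each dyadic interval is either eventually in $\mathcal C_k$ or eventually not in it. A dyadic interval has finitely many ancestors, so the limiting family covers $\bigcup_kU_k$. By Fatou's lemma its cost is at most $\lim_kH(U_k)$.

(3) For $0<u<t$, the intervals $Q$ with $\sum_{Q'\supsetneq Q}d_{Q'}\le u<\sum_{Q'\supseteq Q}d_{Q'}$ cover the set in question. A given $Q$ is used for a set of $u$ of length at most $d_Q$. Apply (1) and average over $u$.
\end{proof}

\subsection{One-sided maximal functions}
For integrable $g\ge0$ on $\R$, put $\M^\pm g(u)=\sup_{r>0}\frac1r\int_0^rg(u\pm t)\,dt$. The rising sun lemma of F.~Riesz \cite{Rie} gives the identity
\begin{equation}\label{sun}
\lambda\,|\{\M^\pm g>\lambda\}|=\int_{\{\M^\pm g>\lambda\}}g\qquad(\lambda>0).
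\end{equation}
Although $\M^\pm g$ is not integrable, the defect in its subadditivity is.

\begin{lem}\label{defect}
Let $g_1,g_2\ge0$ be bounded and integrable, let $g=g_1+g_2$, and let $\M$ be $\M^+$ or $\M^-$. Then
\[
\int_\R(\M g_1+\M g_2-\M g)\le(\log2)\int_\R g .
\]
\end{lem}

\begin{proof}
Dividing \eqref{sun} by $\lambda$ and integrating over $\lambda>\eps$ gives
\[
\int(\M g-\eps)_+=\int g\log^+(\M g/\eps)<\infty,
\]
and likewise for $g_1$ and $g_2$. The function
\[
(\M g_1-\eps/2)_++(\M g_2-\eps/2)_+-(\M g-\eps)_+
\]
is nonnegative. Since $\M g_i\le\M g$, its integral is at most
\[
\int g\bigl(\log^+(2\M g/\eps)-\log^+(\M g/\eps)\bigr)\le(\log2)\int g.
\]
Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\section{A directional maximal inequality}\label{sec:max}

For a dyadic interval $I$ with left endpoint $\beta_I$ and length $1/N$, put
\[
A_If(x)=\frac1N\sum_{0\le m<N}|f(T^{(m,\lfloor m\beta_I\rfloor)}x)|,\qquad B_\lambda f(x)=\bigcup\{I:A_If(x)>\lambda\}.
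\]
We shall use repeatedly that
\begin{equation}\label{close}
0\le m\beta-\lfloor m\beta_I\rfloor<2\qquad(\beta\in I,\ 0\le m<N).
\end{equation}
By Lemma \ref{content}(2), the function $x\mapsto H(B_\lambda f(x))$ is measurable.

\begin{thm}\label{max}
Let $1\le p\le2$ and $W_p(h)<\infty$. There is $C=C(p,h)$ such that, for every $\Z^2$-MPS, every $f\in L^p(\mu)$ and every $\lambda>0$,
\[
\int_XH(B_\lambda f(x))\,d\mu(x)\le C\lambda^{-p}\norm f_p^p .
\]
For $p=2$ one can take $C$ to be an absolute constant times $\sum_jh_j$.
\end{thm}

\begin{rem}
Take $p=2$ and $h(r)=\min\{Nr,1\}$ with $N\ge2$. Then
\[
\mu\Bigl\{\max_{|I|\ge1/N}A_If>\lambda\Bigr\}\le C(\log N)\lambda^{-2}\norm f_2^2,
\]
which is the ergodic form of Str\"omberg's sharp bound \cite{Str}.
\end{rem}

\subsection{Smooth averages}
For $\psi\in C_c^\infty(\R)$ and $N,L\in\N$, let
\[
S^\psi_{N,L}f(x,\beta)=\frac1{NL}\sum_{0\le m<N}\sum_{n\in\Z}\psi\Bigl(\frac{n-m\beta}L\Bigr)f(T^{(m,n)}x).
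\]
Let $\mathcal P_K$ be the partition of $[0,1)$ into $K$ equal half-open intervals.

\begin{lem}\label{smooth}
Let $\Psi\in C_c^\infty(\R)$ with $\int\Psi=0$, and let $1<r\le2$. For $Q\in\mathcal P_K$ put
\[
a_Qf(x)=\sup_{L=1,2,4,\dots}\ \sup_{\beta\in Q}|S^\Psi_{KL,L}f(x,\beta)|.
\]
Then $\sum_{Q\in\mathcal P_K}\norm{a_Qf}_r^r\le CK^{2-r}\norm f_r^r$, where $C$ depends only on $\Psi$ and $r$.
\end{lem}

\begin{proof}
Write $S_L=S^\Psi_{KL,L}$. Then $\partial_\beta S_L=-K\widetilde S_L$, where $\widetilde S_L$ is defined like $S_L$, but with $\Psi'$ in place of $\Psi$ and with the extra weight $m/(KL)$. Put $Df=\sup_L(|S_Lf|+|\widetilde S_Lf|)$. The fundamental theorem of calculus gives $a_Qf\le K\int_QDf\,d\beta$, so
\[
\sum_Q(a_Qf)^r\le K\int_0^1(Df)^r\,d\beta.
\]
We regard $D$ as an operator from functions on $X$ to functions on $X\times[0,1)$. By \eqref{temp} it is of weak type $(1,1)$, uniformly in $K$. We claim that its $L^2$ norm is at most $CK^{-1/2}$. The Marcinkiewicz interpolation theorem then gives $\norm{Df}_r^r\le CK^{1-r}\norm f_r^r$, and the lemma follows.

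For fixed $\beta$, the spectral theorem represents $S_L$ by a multiplier on $\mathbb T^2$. By Poisson summation in $n$, this multiplier is
\[
\mathfrak m_L(\beta;\xi,\eta)=\sum_{\zeta\in\eta+\Z}\widehat\Psi(-L\zeta)\,k_L(\xi+\beta\zeta),\qquad k_L(\alpha)=\frac1{KL}\sum_{0\le m<KL}e(m\alpha).
\]
Parseval's identity gives $\int_0^1|k_L|^2\le1/(KL)$. Hence, by periodicity,
\[
\int_0^1|k_L(\xi+\beta\zeta)|^2\,d\beta\le\frac{1+|\zeta|^{-1}}{KL}\qquad(\zeta\ne0).
\]
Since $|\widehat\Psi(t)|\le C\min\{|t|,|t|^{-2}\}$, the term $\zeta=0$ vanishes, and
\[
\sum_L\norm{\mathfrak m_L}_{L^2(d\beta)}\le K^{-1/2}\sum_{0\ne\zeta\in\eta+\Z}\ \sum_L|\widehat\Psi(-L\zeta)|\Bigl(\frac{1+|\zeta|^{-1}}L\Bigr)^{1/2}\le CK^{-1/2}.
\]
Indeed, the sum over dyadic $L$ is $O(1)$ if $0<|\zeta|\le1$, and is $O(\zeta^{-2})$ if $|\zeta|>1$. The bound is uniform in $(\xi,\eta)$. Integrating against the spectral measure of $f$, we get $\sum_L\norm{S_Lf}_2^2\le CK^{-1}\norm f_2^2$. The same argument applies to $\widetilde S_L$, because $\int\Psi'=0$ and the extra weight is at most $1$. This proves the claim.
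\end{proof}

\subsection{The case $1\le p<2$}
We may assume $f\ge0$.

Let $p=1$. The set $B_\lambda f(x)$ is a disjoint union of dyadic intervals, so its content is at most $W_1(h)$ times its Lebesgue measure. By \eqref{close}, every $\beta\in B_\lambda f(x)$ satisfies $\sup_N\E(f,\Lambda_N^\beta([-2,2]))(x)>\lambda/6$. Theorem \ref{max} now follows from \eqref{temp} and Fubini's theorem.

Let $1<p<2$, and fix $r\in(1,p)$. Define
\[
\eps_j=\sum_{i\le j}2^{(i-j)/2}\bigl(2^{(2-p)i}h_i\bigr)^{1/(p-1)},\qquad t_j=2^j\eps_j .
\]
Then
\begin{equation}\label{epsj}
\sum_j\eps_j<\infty,\qquad h_j\le2^{(p-2)j}\eps_j^{p-1},\qquad t_{j+1}\ge\sqrt2\,t_j .
\end{equation}
By homogeneity we may take $\lambda=2+\sum_j\eps_j$.

Choose a nonnegative $\psi\in C_c^\infty(\R)$ with $\psi\ge1$ on $[-2,0]$. Apply Lemma \ref{smooth} to $\Psi(u)=\psi(u)-\frac12\psi(u/2)$, for which $S^\Psi_{N,L}=S^\psi_{N,L}-S^\psi_{N,2L}$. Let $\beta\in I$ with $|I|=1/N=2^{-k}$, and let $Q_j\in\mathcal P_{2^j}$ contain $\beta$. By \eqref{close},
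\[
A_If\le S^\psi_{N,1}f=S^\psi_{N,N}f+\sum_{j=1}^kS^\Psi_{N,2^{-j}N}f\le C_1f^\square+\sum_{j\ge1}a_{Q_j}f .
\]
So if $C_1f^\square(x)\le1$, then every $\beta\in B_\lambda f(x)$ satisfies $\sum_j(a_{Q_j}f(x)-\eps_j)_+\ge1$. Lemma \ref{content}(3) gives
\[
H(B_\lambda f)\le h_0\,1_{\{C_1f^\square>1\}}+4\sum_{j\ge1}h_j\sum_{Q\in\mathcal P_{2^j}}(a_Qf-\eps_j)_+ .
\]
The first term has integral at most $C\norm f_p^p$. For the second, split $f=f_j'+f_j''$ with $f_j'=f1_{\{f\le t_j\}}$. Then
\[
(a_Qf-\eps_j)_+\le2\eps_j^{-1}(a_Qf_j')^2+2\eps_j^{1-r}(a_Qf_j'')^r .
\]
By Lemma \ref{smooth} and \eqref{epsj}, the integral of the second term is at most
\begin{align*}
&C\sum_jh_j\bigl(\eps_j^{-1}\norm{f_j'}_2^2+\eps_j^{1-r}2^{(2-r)j}\norm{f_j''}_r^r\bigr)\\
&\qquad\le C\int_{\{f>0\}}\Bigl(f^2\sum_{j:\,t_j\ge f}t_j^{p-2}+f^r\sum_{j:\,t_j<f}t_j^{p-r}\Bigr)d\mu\le C\norm f_p^p .
\end{align*}
This proves Theorem \ref{max} for $p<2$.\qed

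\subsection{The case $p=2$}
We first work on $\Z^2$. Fix $N_0\in\N$ and a finitely supported $\varphi\colon\Z^2\to[0,\infty)$. To $v=(s,y)\in\Z^2$ and a dyadic interval $I$ with $|I|=1/N\ge1/N_0$ we attach the \textbf{segment}
\[
R=\{v+(m,\lfloor m\beta_I\rfloor):0\le m<N\},
\]
its slope $\beta_R=\beta_I$, and its line $\ell_R(t)=y+\beta_R(t-s)$. Segments are indexed by the pairs $(v,I)$. Call $R$ \textbf{bad} if $\sum_R\varphi>\lambda\#R$; there are finitely many bad segments. Let $B(v)$ be the union of the intervals $I$ for which $(v,I)$ is bad. We prove that
\begin{equation}\label{disc}
\sum_{v\in\Z^2}H(B(v))\le C\Bigl(\sum_jh_j\Bigr)\lambda^{-2}\norm\varphi_{\ell^2}^2
\end{equation}
with an absolute constant $C$.

\medskip
\noindent\textbf{Step 1: Selection.} Following \cite{Str}, list the bad segments in order of nonincreasing length. Keep $R'$ if $\sum\#(R\cap R')<\#R'$, where the sum is over the segments $R$ kept earlier. Let $\mathcal R$ be the family of kept segments. Then $\norm{\sum_{\mathcal R}1_R}_{\ell^2}^2\le3\sum_{\mathcal R}\#R$. Pairing $\sum_{\mathcal R}1_R$ with $\varphi$ and using Cauchy--Schwarz, we get
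\begin{equation}\label{mass}
\sum_{R\in\mathcal R}\#R\le3\lambda^{-2}\norm\varphi_{\ell^2}^2 .
\end{equation}
Every bad segment $R'$, kept or not, satisfies
\begin{equation}\label{hit}
\sum_{R\in\mathcal R,\ \#R\ge\#R'}\frac{\#(R\cap R')}{\#R'}\ge1 .
\end{equation}

For $R\in\mathcal R$ starting at $(s,y)$, let $g_R$ be the indicator function of
\[
\{(t,u)\in\Z\times\R:|t-s|<\#R,\ \ell_R(t)\le u\le\ell_R(t)+1\}.
\]
For a set $S$ of slopes put $G_S=\sum_{R\in\mathcal R,\,\beta_R\in S}g_R$, and let $G=G_{\R}$. Then $\norm G_{L^1(\Z\times\R)}\le2\sum_{\mathcal R}\#R$. Below, $\M^\pm$ acts in the variable $u$.

\medskip
\noindent\textbf{Step 2: One angular scale.} Fix $v'=(s',y')$, a slope $\beta'\in B(v')$, and $u\in[y',y'+1]$. Choose a bad segment $R'$, of length $N'$, attached to $v'$ and to an interval containing $\beta'$. Put $\ell'(t)=y'+\beta'(t-s')$.

Suppose that $R\in\mathcal R$ meets $R'$ and that $\#R\ge N'$. Let $\theta_R=|\beta_R-\beta'|$. By \eqref{close}, we have $|\ell_R(t)-\ell'(t)|<2$ whenever $(t,n)\in R\cap R'$. Therefore
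\[
\frac{\#(R\cap R')}{N'}\le\min\Bigl\{1,\frac5{\theta_RN'}\Bigr\}\le\frac6{1+\theta_RN'},\qquad|\ell_R(s')-y'|<2+\theta_RN'.
\]
Since $\#R\ge N'$, the first coordinate of the starting point of $R$ differs from $s'$ by less than $\#R$. So $g_R(s',\cdot)$ is the indicator function of a unit interval, all of whose points are within $3+\theta_RN'$ of $u$. Hence, for any $\theta>0$, the number of such $R$ with $\beta_R\in S$ and $\theta_R\le\theta$ is at most
\[
(3+\theta N')\,(\M^+G_S+\M^-G_S)(s',u).
\]
It follows that the terms of \eqref{hit} with $\beta_R\in S$ and $\theta/6\le\theta_R\le\theta$ add up to at most
\begin{equation}\label{onescale}
C\,(\M^+G_S+\M^-G_S)(s',u).
\end{equation}
The same bound holds for the terms with $\beta_R\in S$ and $\theta_R\le1/N'$.

\medskip
\noindent\textbf{Step 3: Summing the scales.} Let $\mathcal D_0$ and $\mathcal D_1$ be obtained by repeated bisection of $[0,2)$ and $[-\frac23,\frac43)$. In generation $j$ the intervals have length $2^{1-j}$, and the endpoints of the two families are at least $2^{1-j}/3$ apart. So two points of $[0,1)$ at distance $\theta>0$ lie in a common interval of length at most $6\theta$ in one of the two families.

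Fix $n$ with $2^{1-n}\le1/N_0$. In each family, let $Q_0\supset\dots\supset Q_n$ be the intervals of generations $0,\dots,n$ containing $\beta'$, and put $Q_j^*=Q_{j-1}\setminus Q_j$. For every $R$ in \eqref{hit}, in one of the two families we have either $\beta_R\in Q_n$, or else
\[
\beta_R\in Q_j^*\quad\text{and}\quad|Q_{j-1}|/6\le\theta_R\le|Q_{j-1}|\quad\text{for some }1\le j\le n.
\]
By \eqref{hit} and \eqref{onescale}, there are a family $\mathcal D\in\{\mathcal D_0,\mathcal D_1\}$ and an operator $\M\in\{\M^+,\M^-\}$ such that, at the point $(s',u)$,
\[
\sum_{j=1}^n\M G_{Q_j^*}+\M G_{Q_n}\ge c .
\]
For $Q\in\mathcal D$ with halves $Q'$ and $Q''$, put
\[
d_Q=\M G_{Q'}+\M G_{Q''}-\M G_Q\ge0 .
\]
By telescoping, the left side above equals $\M G+\sum_{j=0}^{n-1}d_{Q_j}$. This holds for every $\beta'\in B(v')$, so Lemma \ref{content}(3) gives
\[
H(B(v'))\le C\sum_{\mathcal D,\M}\Bigl(h_0\,1_{\{\M G>c/2\}}+\sum_{Q\in\mathcal D}h(|Q|)\,d_Q\Bigr)(s',u).
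\]
Integrate over $u\in[y',y'+1]$ and sum over $v'$. By \eqref{sun} and Lemma \ref{defect},
\[
\sum_{v'}H(B(v'))\le C\Bigl(h_0\norm G_1+\sum_{\mathcal D}\sum_{Q\in\mathcal D}h(|Q|)\norm{G_Q}_1\Bigr)\le C\Bigl(\sum_jh_j\Bigr)\norm G_1 .
\]
In the last step we used that the $G_Q$ of one generation add up to $G$. Together with \eqref{mass}, this proves \eqref{disc}.

\medskip
\noindent\textbf{Step 4: Transference.} We use Calder\'on's argument \cite{Cal}. Apply \eqref{disc} to the function $v\mapsto|f(T^vx)|$ restricted to $[-L-N_0,L+N_0]^2$. For $v\in[-L,L]^2$, the set $B(v)$ is the union of the intervals $I$ with $|I|\ge1/N_0$ and $A_If(T^vx)>\lambda$. Integrate in $x$, divide by $(2L+1)^2$ and let $L\to\infty$. Finally let $N_0\to\infty$, using Lemma \ref{content}(2). This completes the proof of Theorem \ref{max}.\qed

\section{The simultaneous directional ergodic theorem}\label{sec:conv}

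In this section we prove Theorem \ref{main1}(1). We may assume that $p\le2$ and $f\ge0$. Replacing $T^{(m,n)}$ by $T^{(m,n+km)}$ shifts all slopes by the integer $k$ and does not change $\bar f$. So it suffices to consider irrational $\beta\in[0,1)$.

We say that a statement holds \textbf{generically} if, for $\mu$-a.e.\ $x$, it holds for $\HH^h$-a.e.\ such $\beta$. A countable conjunction of generic statements is generic.

\begin{lem}\label{zero}
Let $g\in L^\infty(\mu)$. Generically, $\omega_M^g(\Psi)\to0$ for all $\Psi\in C_c(\R)$ with $\int\Psi=0$.
\end{lem}

\begin{proof}
If $\Psi$ is supported in $[-R,R]$, then $|\omega_M^g(\Psi)|\le(2R+1)\norm g_\infty\norm\Psi_\infty$. So it is enough to treat countably many smooth $\Psi$, and we fix one of them.

Let $\gamma>1$ and $N_k=\lceil\gamma^k\rceil$. For $\beta\in Q\in\mathcal P_{N_k}$ we have $|\omega_{N_k}^g(\Psi)|\le a_Qg(x)$. By Lemma \ref{smooth} with $r=2$,
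\[
\int_X\sum_k\sum_{Q\in\mathcal P_{N_k}}h(|Q|)\,(a_Qg)^2\,d\mu\le C\norm g_2^2\sum_kh(1/N_k)<\infty .
\]
Hence, for a.e.\ $x$ and every $\delta>0$, the intervals $Q$ with $a_Qg(x)>\delta$ have finite total cost. The slopes lying in infinitely many of them form an $\HH^h$-null set. Thus $\omega_{N_k}^g(\Psi)\to0$ generically.

Since $g$ is bounded, it follows that $\limsup_M|\omega_M^g(\Psi)|\le C(\gamma-1)$ generically, with $C$ independent of $\gamma$. Let $\gamma\to1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
By \eqref{vague} and separability, it suffices to show for a fixed $\psi\in C_c(\R)$ that, generically,
\begin{equation}\label{goal}
\omega_M^f(\psi)\to\bar f(x)\int\psi .
\end{equation}
For bounded invariant functions this is Weyl's theorem. If $g$ is bounded and $v=(v_1,v_2)$, then
\[
\omega_M^{g\circ T^v-g}(\psi)=\omega_M^g\bigl(\psi(\cdot-v_2+v_1\beta)-\psi\bigr)+O(1/M),
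\]
which tends to $0$ generically by Lemma \ref{zero}. Functions of these two kinds span a dense subspace of $L^2(\mu)$, and hence of $L^p(\mu)$. Choose $g_k$ in this subspace so that $\phi_k=f-g_k$ satisfies $\sum_k\norm{\phi_k}_p^p<\infty$.

Let $\psi$ be supported in $[-R,R]$, and put
\[
\Phi_k=2\norm\psi_\infty\sum_{|l|\le R+2}|\phi_k|\circ T^{(0,l)}.
\]
By \eqref{close}, we have $|\omega_M^{\phi_k}(\psi)|\le A_I\Phi_k(x)$ when $\beta\in I$ and $M\le1/|I|<2M$. Fix $\delta>0$. For a.e.\ $x$ we have $\overline{\phi_k}(x)\to0$ and, by Theorem \ref{max}, $H(B_\delta\Phi_k(x))\to0$.

Since \eqref{goal} holds generically for each $g_k$, the set of slopes with
\[
\limsup_M\Bigl|\omega_M^f(\psi)-\bar f(x)\int\psi\Bigr|>2\delta
\]
is contained in $B_\delta\Phi_k(x)$, up to an $\HH^h$-null set, for all large $k$. It therefore has content zero and is $\HH^h$-null. Letting $\delta\to0$ along a sequence proves \eqref{goal}.
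\end{proof}

\section{Examples of divergence}\label{sec:ex}

In this section we prove Theorem \ref{main1}(2). We may assume that $1\le p\le2$, provided that we produce an indicator function when $p=2$. Throughout, $W_p(h)=\infty$.

\subsection{A planar example}

\begin{prop}\label{plane}
For all $k\in\N$ and $\eps>0$ there is a $\Z^2$-periodic, Riemann integrable function $F\ge0$ on $\R^2$ with the following properties.
\begin{itemize}
\item[(1)] We have $\int_{[0,1]^2}F^p<\eps$, and $F$ is an indicator function if $p=2$.
\item[(2)] For every $z=(s,y)$ with $-2\le s<-1$, the set
\[
U(z)=\Bigl\{\beta\in[0,1):\int_1^2F\bigl(t,y+\beta(t-s)\bigr)\,dt\ge1\Bigr\}
\]
satisfies $H(U(z)\cap I)\ge h_k/48$ for every dyadic interval $I$ of length $2^{-k}$.
\end{itemize}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: A Cantor set.} Put $n_j=\lfloor\log_2(h_0/h_j)\rfloor$. Then $n_j-n_{j-1}\in\{0,1\}$ and $n_j\to\infty$. Let
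\[
Z=\Bigl\{\sum_{j\ge1}\zeta_j2^{-j}:\zeta_j\in\{0,n_j-n_{j-1}\}\Bigr\},
\]
and let $Z_k\subseteq[0,2^{-k}]$ be the part with $\zeta_1=\dots=\zeta_k=0$. The set $Z$ is covered by $2^{n_j}\le h_0/h_j$ closed intervals of length $2^{-j}$.

Let $\nu$ be the measure on $Z$ obtained by choosing the digits independently and uniformly. It has no atoms, and $\nu(Z_k)\ge h_k/h_0$. An interval of length at most $2^{-j}$ has measure at most $3\cdot2^{-n_j}\le6h_j/h_0$, so $\nu(J)\le12h(|J|)/h_0$ for all intervals $J$. Hence, if intervals $J_i$ cover all but countably many points of $Z_k$, then
\begin{equation}\label{cantor}
\sum_ih(|J_i|)\ge h_k/12 .
\end{equation}

\medskip
\noindent\textbf{Step 2: A family of lines.} Let $1=t_0\le t_1\le\dots\le2$ be a sequence to be chosen. For irrational $\beta=\sum_{j\ge1}\kappa_j2^{-j}$ with $\kappa_j\in\{0,1\}$, put
\[
\ell_\beta(t)=\sum_{j\ge1}\kappa_j2^{-j}(t-t_j).
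\]
This is a line of slope $\beta$, as in \cite{Kei}. Let $\Gamma$ be the family of all lines $\ell_\beta+w$ with $w\in Z+2^{-k}\Z$. We claim that (2) holds as soon as
\begin{equation}\label{lines}
\int_1^2F(t,\ell(t))\,dt\ge1\quad\text{for all }\ell\in\Gamma .
\end{equation}

Fix $z=(s,y)$ and $I$. Put $q_j=2^{-j}(t_j-s)$, so that $y-\ell_\beta(s)=y+\sum\kappa_jq_j$. Since $q_j\le\sum_{i>j}q_i$, the subsums of $\sum_{j>k}q_j$ fill the interval $[0,\sum_{j>k}q_j]$, whose length is at least $2^{1-k}$. So, as $\beta$ ranges over the irrationals of $I$, the number $w(\beta)=y-\ell_\beta(s)$ takes all but countably many values in some set $Z_k+l2^{-k}$ with $l\in\Z$.

When $w(\beta)$ lies in this set, the line $\ell_\beta+w(\beta)$ belongs to $\Gamma$ and passes through $z$, so $\beta\in U(z)$. Since $t_j-s\le4$, the map $w$ sends the irrationals of a dyadic interval $Q$ into an interval of length $4|Q|$. As $h(4r)\le4h(r)$, the claim follows from \eqref{cantor}.

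It remains to choose $(t_j)$ and a function $F$ on $(1,2]\times\R$, of period $1$ in the second variable, that satisfy (1) and \eqref{lines}. We then extend $F$ periodically.

\medskip
\noindent\textbf{Step 3: The case $p<2$.} Take $t_j=1$ for all $j$. Let $\alpha_1,\dots,\alpha_n\ge0$ have sum $1$. Put $F(t,y)=\alpha_j2^j$ if
\[
2^{-j}<t-1\le2^{1-j}\quad\text{and}\quad\operatorname{dist}(y,Z+2^{-k}\Z)\le2^{1-j}
\]
for some $1\le j\le n$, and $F=0$ elsewhere. Then \eqref{lines} holds, and
\[
\int_{[0,1]^2}F^p\le5\cdot2^kh_0\sum_{j=1}^n\frac{\alpha_j^p}{2^{(2-p)j}h_j}.
\]
If $p=1$, take $\alpha_n=1$; the sum is then $(2^nh_n)^{-1}$. If $p>1$, take $\alpha_j$ proportional to $\sigma_j=(2^{(2-p)j}h_j)^{1/(p-1)}$; the sum is then $(\sigma_1+\dots+\sigma_n)^{1-p}$. In both cases it tends to $0$ as $n\to\infty$.

\medskip
\noindent\textbf{Step 4: The case $p=2$.} Let $\eta>0$. Since $\sum_jh_{2j}=\infty$, there are numbers $\delta_j\in[0,\eta h_{2j}]$, $j\ge1$, with sum $1$ and only finitely many nonzero. Put $t_j=1+\delta_1+\dots+\delta_j$. For $t\in[t_{j-1},t_j]$,
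\[
0\le\sum_{i\ge j}\kappa_i2^{-i}(t_i-t)\le\eta h_{2j}\sum_{i\ge j}(i-j+1)2^{-i}=4\eta h_{2j}2^{-j}.
\]
There are $2^{j-1}$ choices of $\kappa_1,\dots,\kappa_{j-1}$, and $Z$ is covered by at most $h_0/h_{2j}$ intervals of length $4^{-j}$. So over $[t_{j-1},t_j]$, the lines $\ell_\beta+w$ with $w\in Z$ lie in finitely many parallelograms of total area at most
\[
2^{j-1}\frac{h_0}{h_{2j}}\bigl(4\eta h_{2j}2^{-j}+4^{-j}\bigr)\delta_j\le2h_0\eta\,\delta_j+h_0\eta\,2^{-j}.
\]
Let $F$ be the indicator function of the union of these parallelograms, over all $j$ with $\delta_j>0$, and of their vertical translates by $2^{-k}\Z$. Then \eqref{lines} holds and $\int_{[0,1]^2}F\le3\cdot2^kh_0\eta$. This is less than $\eps$ for small $\eta$.
\end{proof}

\subsection{Passing to infinitely many scales}
The next lemma is a version of Falconer's large intersection argument \cite{Fal}.

\begin{lem}\label{limsup}
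For all large $k$, let $U_k$ be a finite union of dyadic intervals such that $H(U_k\cap I)\ge h_k/48$ whenever $I$ is dyadic of length $2^{-k}$. Let $\Omega$ be the set of points that lie in the closure $\overline{U_k}$ for infinitely many even $k$ and for infinitely many odd $k$. Then $\HH^h(\Omega)=\infty$.
\end{lem}

\begin{proof}
Let $V$ be a union of dyadic intervals of length $2^{-n}$. We first show that $H(V\cap U_k)=H(V)$ for all large $k$. Since $2^kh_k\to\infty$, we may assume that $k>n$ and $2^kh_k/48\ge2^nh_n$.

Take a cover of $V\cap U_k$ by disjoint dyadic intervals. Let $I\subseteq V$ be dyadic of length $2^{-n}$ and not contained in a member of the cover. The members inside $I$ of length at least $2^{-k}$ cost at least $2^nh_n$ per unit length. In each remaining dyadic interval $I'\subset I$ of length $2^{-k}$, the members cost at least $h_k/48\ge2^nh_n|I'|$. So the members inside $I$ cost at least $h_n$, and we may replace them by $I$. This yields a cover of $V$ of no greater cost.

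Now let $V_0$ be any dyadic interval. Choose $k_1<k_2<\cdots$ of alternating parity so that the sets $V_i=V_{i-1}\cap U_{k_i}$ all have content $h(|V_0|)$. The compact set $\bigcap_i\overline{V_i}$ lies in $\Omega\cap\overline{V_0}$, and every cover of it by open intervals covers some $V_i$. By Lemma \ref{content}(1), we get $\HH^h(\Omega\cap\overline{V_0})\ge c\,h(|V_0|)$ with $c$ absolute. Summing over all $V_0$ of length $2^{-n}$ gives $\HH^h(\Omega)\ge c\,2^nh_n$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Write $\langle t\rangle$ for an integer nearest to $t$. For irrational $\beta$, the set $\Lambda_M^\beta([-\frac12,\frac12])$ consists of the points $(m,\langle m\beta\rangle)$ with $0\le m<M$.

\medskip
\noindent\textbf{Step 1: One scale.} Given $k$ and $\eps_k>0$, take $F$ from Proposition \ref{plane}. For a large power of two $N=N_k\ge2^k$, define an $N\Z^2$-periodic function on $\Z^2$ by
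\[
\varphi(v)=\sup\{F(z):\norm{z-v/N}_\infty\le6/N\}.
\]
Since $F$ is Riemann integrable, the mean of $\varphi^p$ over a period is less than $\eps_k$ when $N$ is large. If $p=2$, then $\varphi$ is an indicator function.

Given $v$, translate it by an element of $N\Z^2$ so that $z=v/N=(s,y)$ has $-2\le s<-1$. Put $m_0=(1-s)N\in(2N,3N]$. Let $U$ be the union of the dyadic intervals of length $1/N$ that meet $U(z)$.

Every $\beta\in\overline U$ is within $1/N$ of some $\beta'\in U(z)$. For $0\le m<4N$ and $\tau\in[m,m+1]$, the points $(m,\langle m\beta\rangle)$ and $(\tau,\tau\beta')$ differ by at most $6$ in each coordinate. Therefore
\[
\frac1N\sum_{m_0\le m<m_0+N}\varphi\bigl(v+(m,\langle m\beta\rangle)\bigr)\ge1\qquad(\beta\in\overline U).
\]

Take a Rokhlin tower with base $Y$, whose side $n$ is a large multiple of $N$. Put $f_k(T^vx)=\varphi(v)$ for $x\in Y$ and $v\in[0,n)^2$, and put $f_k=0$ off the tower. Then $\norm{f_k}_p^p\le\eps_k$. We choose the tower so that, outside a set of measure $2^{-k}$, every point lies in a level $v$ with $v+[0,4N]^2\subset[0,n)^2$.

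By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $k$ we obtain an integer $m_k\in(2N_k,3N_k]$ and a set $U_k(x)$ as in Lemma \ref{limsup}, such that
\begin{equation}\label{window}
\frac1{N_k}\sum_{m_k\le m<m_k+N_k}f_k(T^{(m,\langle m\beta\rangle)}x)\ge1\qquad(\beta\in\overline{U_k(x)}).
\end{equation}
Let $\Omega(x)$ be the set given by Lemma \ref{limsup}. It remains to find $f$ such that $\Omega(x)\setminus\mathbb Q\subseteq D_f(x)$ for a.e.\ $x$.

\medskip
\noindent\textbf{Step 2: The case $p<2$.} Take $\eps_k=2^{-kp}$ and $f=\sum_kkf_k\in L^p(\mu)$. For $\beta\in\overline{U_k(x)}$, the average of $f$ of length $m_k+N_k$ is at least $k/4$, by \eqref{window}. So the averages are unbounded for $\beta\in\Omega(x)$.

\medskip
\noindent\textbf{Step 3: The case $p=2$.} Here $f_k=1_{X_k}$ for a set $X_k$. Construct these sets successively, with $N_k$ increasing and $\eps_k=2^{-k}(4N_{k-1}+1)^{-2}$, where $N_0=1$. Almost every point lies in only finitely many $X_k$. Put $f(x)=1$ if $x$ lies in some $X_k$ and the largest such $k$ is even. Otherwise put $f(x)=0$.

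The set of $x$ such that $T^vx\in\bigcup_{l>k}X_l$ for some $v\in[0,4N_k]^2$ has measure at most $2^{-k}$. So for a.e.\ $x$ this happens for only finitely many $k$. By \eqref{window}, for large $k$ and $\beta\in\overline{U_k(x)}$, the average of $f$ over the window $m_k\le m<m_k+N_k$ then equals $1$ if $k$ is even and $0$ if $k$ is odd.

If the averages of $f$ along $\beta$ had a limit, these window averages would have the same limit, because $m_k\le3N_k$. Hence they have no limit for $\beta\in\Omega(x)$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:fixed}

We may assume $f\ge0$. As in \cite{LLY}, we use the measure preserving skew product
\[
\widetilde T(x,u)=\bigl(T^{(1,\lfloor u+\beta\rfloor)}x,\{u+\beta\}\bigr)\quad\text{on }X\times[0,1).
\]

\noindent\textbf{Step 1: The limit measure.} For $\psi\in C_c(\R)$, the function
\[
F_\psi(x,u)=\sum_n\psi(n-u)f(T^{(0,n)}x)
\]
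is integrable, and a direct computation gives
\[
\frac1M\sum_{0\le m<M}F_\psi(\widetilde T^m(x,u))=\omega_M^f(\psi(\cdot-u)).
\]
By Birkhoff's theorem and Fubini's theorem, for a.e.\ $x$ there is one $u$ such that these averages converge for all $\psi$ in a countable dense subset of $C_c(\R)$. The measures $\omega_M^f$ are positive, so they converge vaguely to a Radon measure $\omega_x^f$.

\medskip
\noindent\textbf{Step 2: Absolute continuity.} Weyl's theorem and Fatou's lemma give
\[
\int_X\omega_x^f(\psi)\,d\mu\le\norm f_1\int\psi\qquad(\psi\ge0).
\]
Weyl's theorem also gives $\omega_x^{\min\{f,K\}}\le K\,du$. So the singular part of $\omega_x^f$ is at most $\omega_x^{(f-K)_+}$ for each $K\in\N$. By the displayed inequality, these measures decrease to $0$ for a.e.\ $x$. Hence $\omega_x^f=\rho_x(u)\,du$, and \eqref{vague} proves the first assertion.

\medskip
\noindent\textbf{Step 3: The zero-width limit.} Shifting the sum that defines $\omega_M^f$ shows that $\omega_{T^{(m,n)}x}^f$ is the translate of $\omega_x^f$ by $m\beta-n$. Let $P$ be the law of $\omega_x^f$ on the space of Radon measures with the vague topology. Then $P$ is invariant under translation by the dense group $\Z+\beta\Z$. Translation is vaguely continuous, so $P$ is invariant under all translations.

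Let $\mathcal L$ be the Borel set of measures $\omega$ for which $\omega([-b/2,b/2])/b$ has a finite limit as $b\to0^+$. By Lebesgue's differentiation theorem, almost every translate of any Radon measure belongs to $\mathcal L$. Fubini's theorem and the invariance of $P$ give $P(\mathcal L)=1$.

Thus $f_b^*(x)=\omega_x^f([-b/2,b/2])/b$ converges as $b\to0^+$ for a.e.\ $x$. The limit agrees with the $L^1$ limit, which is $\E_\mu(f\mid\mathcal F_\beta)$ by \cite[Theorem 1.2]{LLY}.\qed

\section{AI disclosure}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
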